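\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Tubes and coaxial actions]{Tubes, coaxial actions, and the fundamental group at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geoghegan, Guilbault and Mihalik proved that a one-ended simply connected locally compact ANR $Y$ is properly 2-equivalent to the product of a tree and a line if it admits a coaxial action of $\Z$. We replace their hypothesis by one that mentions no group and is both necessary and sufficient. It follows that $\Z$ can be replaced by any finitely generated virtually free group, by any finitely presented group that is simply connected at infinity, or by a geodesic ray or line in an arbitrary finitely generated group.

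When the fundamental group at infinity of $Y$ is pro-monomorphic, we determine exactly which groups of covering transformations force this conclusion: those that are not locally finite. If moreover $Y$ is not simply connected at infinity, every finitely generated group of covering transformations is virtually free or virtually a closed surface group. This removes the assumption of an element of infinite order from theorems of Wright and of Geoghegan and Guilbault.
\end{abstract}
\maketitle

Let $Y$ be a one-ended, simply connected, locally compact absolute neighborhood retract (ANR). The fundamental groups of smaller and smaller neighborhoods of infinity, based along a proper ray, form the \emph{fundamental pro-group} of $Y$. One calls $Y$ \emph{semistable} if this inverse sequence is pro-isomorphic to a sequence of epimorphisms, and \emph{pro-mono} if it is pro-isomorphic to a sequence of monomorphisms. When $\T$ is an infinite locally finite tree, the pro-group of $\T\times\R$ is a sequence of epimorphisms between finitely generated free groups. This paper is about recognizing the spaces that behave in this way.

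\textit{The cyclic case:} Let a group $J$ act on $Y$ as covering transformations. Call a nonempty subset $S\subseteq J$ \emph{coaxial} if for each compact $C\subseteq Y$ there is a compact $D\subseteq Y$ such that every loop in $Y-S\cdot D$ contracts in $Y-C$. For $S=J\cong\Z$ this is the definition of Geoghegan, Guilbault and Mihalik \cite{GGM}, whose main theorem says that $Y$ is then properly 2-equivalent to some $\T\times\R$. They were looking for the weakest hypothesis that makes the pro-group semistable and pro-free. We give one that is also necessary. It keeps a neighborhood of the axis and discards the action. By a theorem of West, nothing is lost by stating it for simplicial complexes.

\begin{definition}\label{def:tube}
Let $Y$ be a locally finite simplicial complex and $C\subseteq Y$ a compact set. A \emph{tube for $C$} is a subcomplex $A\subseteq Y-C$, in some subdivision of $Y$, with the following properties.
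\begin{enumerate}
\item[(T1)] Loops in $A$ contract in $Y-C$.
\item[(T2)] There is a subcomplex $B\subseteq Y-C$, whose loops contract in $Y-C$, such that $A\cup B$ is a neighborhood of infinity.
\item[(T3)] There is an integer $m$ such that, for every compact $E$, there is a compact $E'$ with this property: among any $m+1$ points of $A-E'$, two are joined by a path in $A$ that is homotopic in $Y-C$, rel endpoints, to a path in $Y-E$.
\end{enumerate}
\end{definition}

Condition (T3) is automatic if $A$ has finitely many components and finitely many ends. Our main theorem is the following.

\begin{theorem}\label{main}
For a one-ended, simply connected, locally finite simplicial complex $Y$, the following are equivalent.
\begin{enumerate}
\item Every compact subset of $Y$ has a tube.
\item The fundamental pro-group of $Y$ is pro-isomorphic to a sequence of epimorphisms between finitely generated free groups.
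\item There are an infinite locally finite tree $\T$ and a proper $2$-equivalence $Y\to\T\times\R$.
\end{enumerate}
\end{theorem}

\textit{Other groups:} A set containing a coaxial set is coaxial, so the hypothesis becomes weaker as $S$ grows. Some restriction on $S$ is needed, since every cocompact action is vacuously coaxial. Theorem \ref{main} allows the following choices.

\begin{theorem}\label{actions}
Let a finitely generated group $J$ act as covering transformations on a one-ended, simply connected, locally compact ANR $Y$. Each of the following implies that $Y$ is properly $2$-equivalent to the product of a locally finite tree with $\R$.
\begin{enumerate}
\item Some geodesic ray or line in a Cayley graph of $J$ has coaxial vertex set.
\item $J$ is coaxial, finitely presented, one-ended and simply connected at infinity.
\item $J$ is coaxial, finitely presented, virtually torsion-free and simply connected at each end. In particular, $J$ may be any coaxial virtually free group.
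\end{enumerate}
\end{theorem}

The main theorem of \cite{GGM} is the case $J=\Z$ of either (1) or (3).

This subject began with pro-mono spaces. Wright \cite{Wr} showed that if $\Z$ acts as covering transformations on such a space, then the pro-group is pro-free. Geoghegan and Guilbault \cite{GG} showed that it is also semistable. Part (1) above needs no element of infinite order, and it leads to the exact range of their theorem.

\begin{theorem}\label{mono}
For a countable group $J$, the following are equivalent. Here $Y$ ranges over the one-ended, simply connected, pro-mono, locally compact ANRs on which $J$ acts as covering transformations.
\begin{enumerate}
\item $J$ is not locally finite.
\item Every such $Y$ is properly $2$-equivalent to $\T\times\R$ for a tree $\T$ with finitely many ends.
\item Every such $Y$ is semistable.
\end{enumerate}
\end{theorem}

Unless the pro-group is trivial, very few finitely generated groups can act at all.

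\begin{theorem}\label{classify}
Let $Y$ be a one-ended, simply connected, pro-mono, locally compact ANR that is not simply connected at infinity. Let $J$ be a finitely generated group acting on $Y$ as covering transformations. Then either $J$ is virtually free, or $J$ is virtually a closed surface group and the action is cocompact.
\end{theorem}

Free groups and surface groups both act on the plane, so up to finite index the list is exact. The case $J=\Z\times\Z$ is in \cite{GG}. Applying the theorem to the universal cover of a presentation complex gives:

\begin{corollary}\label{trichotomy}
A one-ended finitely presented group with pro-mono fundamental pro-group is either simply connected at infinity or virtually a closed surface group.
\end{corollary}

For groups with an element of infinite order, this was deduced in \cite{GG} with the help of theorems of Farrell \cite{Fa} and Bowditch \cite{Bo}. It has been quoted without that hypothesis, for instance in \cite[\S3]{GGM2}, but the proof in \cite{GG} depends on it. The distinction matters now that an infinite finitely presented periodic group has been announced \cite{OA}.

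Several ingredients come from earlier work. That a cover by two homotopically trivial sets produces a free group goes back to Fox \cite{Fox}; for proper versions see \cite{CLMQ,RG}. The equivalence of (2) and (3) in Theorem \ref{main} is essentially known; see \cite{CLQR} for the case of groups. We include a proof for completeness. The complementary regions of an orbit and their stabilizers were studied in \cite{GGM2}, whose main theorem gives the semistability, though not the freeness, in Theorem \ref{actions}(2). Lemma \ref{wright} is Wright's argument, run along a ray. Theorem \ref{classify} relies on Bowditch's theorem.

We proceed as follows. Background is collected in \S\ref{background}, and the basic properties of coaxial sets in \S\ref{coaxial}. The model spaces $\T\times\R$ are described in \S\ref{models}. The central argument, which extracts semistability from a tube, is in \S\ref{tubes}. Tubes are built from group actions in \S\ref{build}, and pro-mono spaces are treated in \S\ref{promono}. The four theorems are assembled in \S\ref{conclusions}.

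\section{Definitions and Background}\label{background}

We use \cite{Ge} as a general reference for inverse sequences, ends and proper homotopy.

\subsection{Spaces and actions}\label{spaces}
A \emph{complex} is a locally finite simplicial complex. A subcomplex is \emph{cofinite} if it omits only finitely many simplices. A group acts \emph{as covering transformations} if it acts freely and properly.

Every locally compact ANR is properly homotopy equivalent to a complex \cite{We}. Applying this to the quotient and lifting, we can replace an action by covering transformations on an ANR with a simplicial one on a complex, up to equivariant proper homotopy equivalence. \emph{Unless stated otherwise, $Y$ is a one-ended simply connected complex, and actions on $Y$ are simplicial and by covering transformations.}

As in \cite{GGM}, a proper map between one-ended simply connected spaces is a \emph{proper $2$-equivalence} if it induces a pro-isomorphism of fundamental pro-groups for each base ray. In a semistable space all proper rays are properly homotopic, so one ray suffices.

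Suppose a connected complex $N$ is the union of subcomplexes $A$ and $B$. The \emph{nerve} is the bipartite graph with a vertex for each component of $A$, a vertex for each component of $B$, and an edge for each component of $A\cap B$. An edge loop in $N$, cut into paths lying alternately in $A$ and $B$, has an \emph{itinerary} in the nerve. This defines an epimorphism from $\pi_1(N)$ onto the fundamental group of the nerve.

\subsection{The fundamental pro-group}
Fix a geodesic edge ray $\omega$ in $Y$. Let $N_k$ be the unbounded component of the full subcomplex spanned by the vertices at distance at least $k$ from $\omega(0)$. Then $N_k$ is cofinite and $\omega^{-1}(N_k)=[k,\infty)$. The pro-group is represented by the groups $G_k=\pi_1(N_k,\omega(k))$.

Every compact set lies in one with connected complement, and the letter $C$ will denote a compact set of this kind. Write $p$ for the universal covering of $Y-C$, and $\Pi$ for its deck group. A subcomplex of $Y-C$ is \emph{$C$-null} if its loops contract in $Y-C$. Equivalently, $p$ has a section over it.

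\begin{lemma}\label{progroup}
Condition (2) of Theorem \ref{main} holds if and only if the following hold for every $C$.
\begin{enumerate}
\item[(a)] For large $k$, the map $G_k\to\pi_1(Y-C)$ factors through a finitely generated free group.
\item[(b)] For some nested sequence of components $Q_k$ of $p^{-1}(N_k)$, the stabilizers of the $Q_k$ in $\Pi$ are eventually constant.
\end{enumerate}
Condition (b) is equivalent to:
\begin{enumerate}
\item[(b$'$)] For all large $k$ and all $l\ge k$, each component of $p^{-1}(N_k)$ contains exactly one component of $p^{-1}(N_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Pi$ permutes the components of $p^{-1}(N_k)$ transitively. So the number of components of $p^{-1}(N_l)$ inside one component of $p^{-1}(N_k)$ is the index of one stabilizer in the other. It is also the index of the image of $G_l$ in the image of $G_k$. Hence (b) and (b$'$) both express the Mittag-Leffler condition, which is semistability.

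Condition (a) says that $\{G_k\}$ is pro-isomorphic to a sequence of finitely generated free groups. If this sequence is Mittag-Leffler, replace each term by the eventual image of the later terms. These images are finitely generated and free, and the bonds between them are onto. The converse is immediate.
\end{proof}

\subsection{Ends and cuts}
We write $\E(X)$ for the space of ends of a connected complex or finitely generated group $X$. Locally constant functions on the ends of a complex correspond to locally constant functions defined outside a compact set, two of these being identified if they agree near infinity. If a finitely generated group $H$ acts freely on a connected complex $X$, an orbit map induces a map $q:\E(H)\to\E(X)$. It is a homeomorphism when the action is cocompact.

A \emph{cut} in a graph is a set of vertices joined to its complement by finitely many edges. Two cuts are \emph{nested} if one of them, or its complement, is disjoint from the other or its complement.

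\begin{theorem}[{Dicks and Dunwoody \cite[\S II.1 and Theorem II.2.20]{DD}}]\label{DD}
Let $H$ act freely on a connected locally finite graph $\Gamma$. There is an $H$-invariant family of pairwise nested cuts that generates the Boolean algebra of all cuts. Any finitely many orbits in this family determine an $H$-tree $\mathcal T$ with finite edge stabilizers and finitely many orbits of edges. There is an equivariant map from the vertices of $\Gamma$ to those of $\mathcal T$ under which the chosen cuts and their complements are the preimages of the half-trees.
\end{theorem}

We subdivide $\mathcal T$ if there are inversions. Since edge stabilizers are finite, we have:
\begin{equation}\label{almost}
\parbox{0.85\textwidth}{given an edge $e$ and vertices $w,w'$ of $\mathcal T$, there are only finitely many $h\in H$ for which $e$ separates $hw$ from $hw'$.}
\end{equation}
In particular, if a finitely generated subgroup $K$ fixes a vertex of $\mathcal T$, then none of the chosen cuts separates two points in the image of $\E(K)$ in $\E(\Gamma)$.

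\section{Coaxial sets}\label{coaxial}

\begin{example}
Let $\T_4$ be the Cayley tree of the free group $F_2$, and let $F_2\times F_2$ act on $\T_4\times\T_4$. The subgroup $F_2\times1$ is coaxial, because for each finite subtree $K$ the components of the complement of $\T_4\times K$ are contractible. However, no cyclic subgroup $\langle(g,h)\rangle$ is coaxial. To see this, choose lines $\ell_1,\ell_2$ sharing no end with the axis of $g$ or of $h$. The plane $\ell_1\times\ell_2$ meets each set $\langle(g,h)\rangle\cdot D$ in a compact set. Large circles in that plane do not contract in the complement of a fixed square of the plane, since $\T_4\times\T_4$ is contractible and 2-dimensional.
\end{example}

The first lemma is proved as in the cyclic case \cite{GGM}.

\begin{lemma}\label{transfer}
An equivariant proper homotopy equivalence between locally compact ANRs preserves coaxiality of subsets.
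\end{lemma}

\begin{proof}
Let $f:Y\to Y'$ have equivariant proper homotopy inverse $g$, and let $S$ be coaxial on $Y$. Given a compact $C'\subseteq Y'$, choose a compact $C''\supseteq C'$ such that, under the homotopy $fg\simeq\mathrm{id}$, points outside $C''$ have tracks missing $C'$. Choose $D\subseteq Y$ for $f^{-1}(C'')$. Choose a compact $D'\supseteq g^{-1}(D)$ with $S\cdot D'\supseteq C''$. If a loop $\alpha$ misses $S\cdot D'$, then $g\alpha$ misses $S\cdot D$, so $fg\alpha$ contracts missing $C''$. Also $\alpha\simeq fg\alpha$ in $Y'-C'$.
\end{proof}

\begin{lemma}\label{wright}
Let an infinite finitely generated group $J$ act on a pro-mono $Y$. Then every geodesic ray $1=g_0,g_1,\dots$ in a Cayley graph of $J$ is coaxial. In particular, $J$ is coaxial.
\end{lemma}

\begin{proof}
The pro-mono condition provides a compact $C_0$ with the following property. For each compact $C$ there is a compact $D$ such that a loop in $Y-D$ which contracts in $Y-C_0$ also contracts in $Y-C$. Enlarge $C$ to contain $s^{\pm1}C_0$ for every generator $s$.

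Let $\alpha$ be a loop missing $\bigcup_n g_nD$. It contracts in $Y$, hence in $Y-g_nC_0$ for some large $n$. Whenever it contracts in $Y-g_nC_0$, it contracts in $Y-g_nC$. For $n\ge1$ the latter set lies in $Y-g_{n-1}C_0$. Descending to $n=0$, we find that $\alpha$ contracts in $Y-C$.
\end{proof}

A \emph{core} for a finitely generated group $J$ acting on $Y$ is a nonempty connected $J$-invariant subcomplex $Z$ with compact quotient. Every compact set lies in the interior of a core. Given a core $Z$, we always write $W$ for the union of the closed simplices not contained in $Z$. For a component $U$ of $W$, we write $\Sigma_U=U\cap Z$, and $J_U$ for the stabilizer of $U$.

\begin{lemma}\label{cores}
With this notation:
\begin{enumerate}
\item $\Sigma_U$ is a core for $J_U$, the group $J_U$ is finitely generated, and there are finitely many orbits of components $U$.
\item If $J$ is coaxial and $C$ is given, then $W$ is $C$-null for all sufficiently large $Z$.
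\item If $J$ is finitely presented, then $Z$ lies in a simply connected CW complex $X$ with a free cocompact $J$-action, and the inclusion of $Z$ in $Y$ extends to a proper equivariant map $X\to Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nerve of $Y=Z\cup W$ is a tree in which $Z$ is a single vertex. So each $\Sigma_U$ is nonempty and connected. An element of $J$ carrying one point of $U$ to another lies in $J_U$. Hence the sets $J_U\backslash\Sigma_U$, one for each orbit of components, are disjoint unions of cells of the finite complex $J\backslash Z$. This gives (1).

For (2), let $Z$ contain a neighborhood of the set $D$ provided by coaxiality. Then $W$ misses $J\cdot D$.

For (3), note that $\pi_1(Z)$ is the normal closure of finitely many elements of $\pi_1(J\backslash Z)$. Attach the corresponding orbits of 2-cells to $Z$, and map them equivariantly into the simply connected space $Y$. The map is proper because $X$ is cocompact.
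\end{proof}

\section{Model spaces}\label{models}

Let $1=L_0\twoheadleftarrow L_1\twoheadleftarrow L_2\twoheadleftarrow\cdots$ be epimorphisms between finitely generated free groups, of ranks $r_n$. By a theorem of Nielsen \cite[Proposition I.2.12]{LS}, we can choose bases inductively so that each bond sends $r_n$ basis elements to the basis of $L_n$ and kills the others.

Form a tree $\T$ from the \emph{spine} $[0,\infty)$ by attaching $r_{n+1}-r_n$ rays at each integer $n$. Put
\[
M_n=(\T\times\R)-\{(x,t): d(x,0)<n,\ |t|<n\},
\]
and let $\mu(t)=(t,0)$ run along the spine. For $n\ge1$, the space $M_n$ is homotopy equivalent to the suspension of the $r_n+1$ points of $\T$ at distance $n$ from $0$. The inclusion $M_{n+1}\subseteq M_n$ corresponds to the suspension of the projection toward $0$. So each $M_n$ is aspherical, and $\{\pi_1(M_n,\mu(n))\}$ is the given sequence $\{L_n\}$.

\begin{proposition}\label{realize}
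If $Y$ satisfies (2) of Theorem \ref{main}, there is a proper $2$-equivalence $f:Y\to\T\times\R$ with $\T$ as above. If $Y$ is also pro-mono, then $\T$ has finitely many ends.
\end{proposition}

\begin{proof}
After passing to subsequences, relabeling and reparametrizing $\omega$, we have homomorphisms $\theta_n:G_n\to L_n$ that commute with the bonds and form a pro-isomorphism. We keep $N_0=Y$ and $L_0=1$. For a simplex $\sigma$, let $n(\sigma)$ be the largest $n$ with $\sigma\subseteq N_n$.

For each vertex $x$, put $f(x)=\mu(n(x))$. Choose a path in $N_{n(x)}$ from $\omega(n(x))$ to $x$, running along $\omega$ if $x$ lies on $\omega$. These paths and segments of $\omega$ close up each edge $e$ to a loop in $N_{n(e)}$ based at $\omega(n(e))$. Send $e$ to a path in $M_{n(e)}$ which, when closed up along $\mu$, represents the image of that loop under $\theta_{n(e)}$. The edges of $\omega$ can be sent along $\mu$.

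Because the $\theta_n$ commute with the bonds, $f$ induces $\theta_n$ on edge loops in $N_n$, for every $n$. So $f$ extends over the 2-simplices, and then by asphericity over all simplices, with $f(\sigma)\subseteq M_{n(\sigma)}$. The result is proper and induces $\{\theta_n\}$.

If $Y$ is pro-mono, the epimorphisms $L_{n+1}\to L_n$ are eventually isomorphisms, so only finitely many rays are attached.
\end{proof}

\section{Associating models to spaces with tubes}\label{tubes}

Simple connectivity of $Y$ enters through the following finiteness statement.

\begin{lemma}\label{nerve}
Let $N=A\cup B$ be a connected cofinite subcomplex of $Y$, with $A$ and $B$ both $C$-null, and let $\mathcal G$ be the nerve. Then $\pi_1(\mathcal G)$ is finitely generated, and $\pi_1(N)\to\pi_1(Y-C)$ factors through $\pi_1(\mathcal G)$. Moreover, there are sections $a$ over $A$ and $b$ over $B$ such that the function $\tau:A\cap B\to\Pi$ defined by $b(x)=\tau(x)a(x)$ takes finitely many values.
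\end{lemma}

\begin{proof}
We have $Y=N\cup K$ with $K$ a finite subcomplex, and $H_1(Y)=0$. By Mayer--Vietoris, $H_1(N)$ is finitely generated. Hence so is its quotient $H_1(\mathcal G)$, and a maximal tree of $\mathcal G$ omits only finitely many edges.

For any sections, $\tau$ is constant on each component of $A\cap B$. Working outward along the maximal tree, choose the sections one component at a time so that $\tau=1$ on the edges of that tree. Then $\tau$ takes finitely many values.

A lift of a path in $A$ that starts in $g\,a(A)$ stays there. For a path in $B$ from $x$ to $y$, where $x,y\in A\cap B$,
\begin{equation}\label{lift}
\text{the lift starting at } g\,a(x)\text{ ends at } g\,\tau(x)^{-1}\tau(y)\,a(y).
\end{equation}
So the deck transformation determined by a loop is the product of the values $\tau^{\pm1}$ along its itinerary. This gives the factorization.
\end{proof}

\begin{proposition}\label{sufficient}
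If $C$ has a tube, then (a) and (b) of Lemma \ref{progroup} hold for $C$.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be as in Definition \ref{def:tube}. Discard the bounded components of $A\cup B$, and apply Lemma \ref{nerve}. This gives (a), and provides $a$, $b$ and $\tau$. If $A$ is compact, then $N_k\subseteq B$ for large $k$, and (b) is clear. So assume $A$ is not compact. All indices below are taken large enough that $N_k\subseteq A\cup B$.

\medskip\noindent\textbf{Step 1.} \emph{The lifted tube runs out through finitely many nested sequences of components.}

Let $\mathcal Q_k$ be the set of components of $p^{-1}(N_k)$ that contain $a(x)$ for an unbounded set of points $x\in A$. Apply (T3) to a compact $E$ containing $Y-N_k$. If a path in $A$ is homotopic in $Y-C$ to a path in $N_k$, then $a$ takes its endpoints into one component of $p^{-1}(N_k)$. So $a(A-E')$ meets at most $m$ components. Consequently $|\mathcal Q_k|\le m$, and $a$ takes all of $A$ outside some compact set into the union of $\mathcal Q_k$.

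It follows that inclusion defines surjections $\mathcal Q_{k+1}\to\mathcal Q_k$. These are eventually bijections. So for large $k$ we may write
\[
\mathcal Q_k=\{Q_{1,k},\dots,Q_{n,k}\},\qquad Q_{r,k+1}\subseteq Q_{r,k},
\]
with $n$ independent of $k$.

\medskip\noindent\textbf{Step 2.} \emph{A candidate for the stable image.}

Let $\Phi\subseteq\Pi$ be the finite set of all elements $\tau(x)^{-1}\tau(y)$, and put
\[
\Delta_k=\{(r,g,s): g\in\Phi,\ Q_{r,k}=g\,Q_{s,k}\}.
\]
These sets are finite, and $\Delta_{k+1}\subseteq\Delta_k$. So they equal a fixed set $\Delta$ for all $k\ge k_0$. Let $\Lambda$ be the set of all products $g_1\cdots g_t$, with $t\ge0$, for which there are indices $1=r_0,r_1,\dots,r_t=1$ with each $(r_{i-1},g_i,r_i)\in\Delta$. Every element of $\Lambda$ stabilizes $Q_{1,k}$ for all $k\ge k_0$.

\medskip\noindent\textbf{Step 3.} \emph{For large $l$, the stabilizer of $Q_{1,l}$ is contained in $\Lambda$.}

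Put $k=k_0$. Take any $l\ge k$ so large that $a(A\cap N_l)$ lies in the union of $\mathcal Q_k$. Let $g$ stabilize $Q_{1,l}$, and choose a vertex $x_0\in A$ with $a(x_0)\in Q_{1,l}$. An edge path in $Q_{1,l}$ from $a(x_0)$ to $g\,a(x_0)$ projects to a loop in $N_l$. Write this loop as
\[
\alpha_0\beta_1\alpha_1\cdots\beta_t\alpha_t,
\]
where each $\alpha_i$ is a path in $A$, possibly constant, and each $\beta_i$ is a path in $B$ from $x_i$ to $y_i$.

Each path $a\alpha_i$ lies in some $Q_{r_i,k}$, and $r_0=r_t=1$. The path $b\beta_i$ lies in $p^{-1}(N_k)$ and joins $\tau(x_i)Q_{r_{i-1},k}$ to $\tau(y_i)Q_{r_i,k}$, so these two components coincide. Thus $g_i=\tau(x_i)^{-1}\tau(y_i)$ satisfies $(r_{i-1},g_i,r_i)\in\Delta$. By \eqref{lift}, $g=g_1\cdots g_t\in\Lambda$.

Steps 2 and 3 show that the stabilizer of $Q_{1,l}$ equals $\Lambda$ for all large $l$. This is (b).
\end{proof}

\begin{proposition}\label{necessary}
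If (a) and (b) of Lemma \ref{progroup} hold for $C$, then $C$ has a tube.
\end{proposition}

\begin{proof}
Take $k$ large enough for (a) and (b$'$). There are a finite graph $R$ and a map $\nu:N_k\to R$ such that $G_k\to\pi_1(Y-C)$ factors through $\nu_\#$. After subdividing, we may assume that $R$ is the union of two subcomplexes that are forests, and that $\nu$ is simplicial. The preimages $A_0$ and $B_0$ of the two forests are $C$-null and cover $N_k$.

By Lemma \ref{nerve}, only finitely many vertices of their nerve lie on embedded cycles. Let $A$ be the union of the components of $A_0$ that do. Let $B$ be the union of $B_0$ and the other components of $A_0$. The itinerary of a loop in $B$ lies in a forest, so $B$ is $C$-null by Lemma \ref{nerve}. This gives (T1) and (T2).

For (T3), let $m$ be the number of components of $A$. Given $E$, choose $l\ge k$ such that $N_l$ misses $E$, and let $E'$ contain $Y-N_l$. A path in $A$ with endpoints in $N_l$ lifts into one component of $p^{-1}(N_k)$. By (b$'$), the endpoints of the lift lie in one component of $p^{-1}(N_l)$. So the path is homotopic in $Y-C$ to a path in $N_l$.
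\end{proof}

\section{Associating tubes to group actions}\label{build}

\subsection{Rays and lines}

\begin{proposition}\label{ray}
Let a finitely generated group act on $Y$. If a geodesic ray or line $(g_n)$ in its Cayley graph is coaxial, then every $C$ has a tube.
\end{proposition}

\begin{proof}
Choose $D$ for $C$. Let $K$ be a finite connected subcomplex that contains a neighborhood of $D$, a vertex $y$, and the translates of $y$ by the generators and their inverses. Let $B$ be the union of the simplices not contained in $\bigcup_n g_nK$. It misses $\bigcup_n g_nD$, so it is $C$-null.

The action is proper and $(g_n)$ is geodesic. So there is an $M$ such that $g_nK\cap g_{n'}K\ne\varnothing$ implies $|n-n'|\le M$. Let $K_1$ be the union of the sets $gK$ with $g$ of word length at most $M$. Let $K_2\supseteq K_1$ be a compact set in which all loops of $K_1$ contract. Choose $t>M$ such that $g_nK_2$ misses $C$ whenever $|n|\ge t$, and put
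\[
A=\bigcup_{|n|\ge t}g_nK .
\]
Then (T2) holds. Since $g_nK$ meets $g_{n+1}K$, (T3) holds with $m=2$.

For (T1), choose a ray or line $\rho$ in $Y$ with $\rho(n)=g_ny$ and $\rho([n,n+1])\subseteq g_nK$. Consider an edge loop in $A$, with edges $e_i\subseteq g_{n_i}K$ and $|n_i|\ge t$. Consecutive $n_i$ differ by at most $M$, so they all have the same sign. Join the initial vertex of $e_i$ to $\rho(n_i)$ by a path in $g_{n_i}K$. The edge $e_i$, two of these paths, and the segment of $\rho$ from $n_i$ to $n_{i+1}$ form a loop in $g_{n_i}K_1$. That loop contracts in $g_{n_i}K_2$. Hence the original loop is homotopic in $Y-C$ to one that factors through the restriction of $\rho$ to $[t,\infty)$ or to $(-\infty,-t]$. Such a loop contracts in $Y-C$.
\end{proof}

\subsection{Groups that are simply connected at each end}
Let $J$ be finitely presented and simply connected at each end. By compactness of the space of ends, this means that in a simply connected free cocompact $J$-complex, loops sufficiently near infinity contract outside any given compact set. Suppose $J$ is coaxial on $Y$, and let $C$ be given. Parts (2) and (3) of Lemma \ref{cores} then provide
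\begin{equation}\label{setup}
\parbox{0.85\textwidth}{a core $Z$ and a cofinite subcomplex $Z_1$ of $Z$ such that $W$ and $Z_1$ are both $C$-null.}
\end{equation}
If $J$ is one-ended, so is $Z$. Taking $A=Z_1$ and $B=W$, we obtain:

\begin{proposition}\label{oneended}
If a coaxial group acting on $Y$ is finitely presented, one-ended and simply connected at infinity, then every $C$ has a tube.
\end{proposition}

When $J$ has infinitely many ends, we reverse the roles and look for the tube inside $W$. The components of $W$ may also have infinitely many ends, but the next lemma will show that only finitely many of these matter.

\begin{lemma}\label{fibers}
Let a finitely generated torsion-free group $H$ act freely on a connected locally finite graph $\Gamma$. Then a locally constant function $\tau$ on $\E(H)$ is nonconstant on only finitely many fibers of $q:\E(H)\to\E(\Gamma)$.
\end{lemma}

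\begin{proof}
We induct on the minimal number of generators of $H$. If the image of $q$ has at most one point, there is nothing to prove. Otherwise, some cut in the family of Theorem \ref{DD} separates two points of the image. Let $\mathcal T$ be the tree determined by its orbit. Since $H$ is torsion-free, edge stabilizers are trivial and there are no inversions. By \eqref{almost}, $H$ fixes no vertex. So $H$ is a nontrivial free product of two vertex groups, or the free product of a vertex group with $\Z$. By Grushko's theorem, the vertex groups $H_w$ are generated by fewer elements than $H$.

Equivariantly replace each vertex $w$ of $\mathcal T$ by a Cayley graph $\Xi_w$ of $H_w$, keeping the edges of $\mathcal T$. The result is a connected graph $\Xi$ with a free cocompact $H$-action, so $\E(\Xi)=\E(H)$. By \eqref{almost}, two ends of $\Xi$ that are separated by an edge of $\mathcal T$ have images separated by the corresponding cut of $\Gamma$.

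Suppose $q(\xi)=q(\eta)$ and $\tau(\xi)\ne\tau(\eta)$. An embedded line in $\Xi$ from $\xi$ to $\eta$ crosses no edge of $\mathcal T$, so it lies in some $\Xi_w$. It also meets a fixed finite subgraph, namely one outside which $\tau$ is represented by a locally constant function. This leaves finitely many possibilities for $w$. For each of them, the inductive hypothesis, applied to $H_w$ acting on $\Gamma$, leaves finitely many possibilities for $q(\xi)$.
\end{proof}

\begin{proposition}\label{manyended}
If a coaxial group $J$ acting on $Y$ is finitely presented, virtually torsion-free and simply connected at each end, then every $C$ has a tube.
\end{proposition}

\begin{proof}
A finite-index subgroup of a coaxial group is coaxial, as one sees by enlarging $D$. So we may assume $J$ is torsion-free. Take $Z$ and $Z_1$ as in \eqref{setup}, with sections $z$ over $Z_1$ and $u$ over $W$. Write $z=\tau u$ on $Z_1\cap W$. Call a connected subcomplex $P\subseteq W$ \emph{pure} if $P\cap Z\subseteq Z_1$ and $\tau$ is constant on $P\cap Z$. In that case some section over $P$ agrees with $z$ on $P\cap Z_1$.

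Each $\Sigma_U$ is connected, and all but finitely many lie in $Z_1$. So all but finitely many components $U$ of $W$ are pure. For these, put $A_U=\varnothing$ and $B_U=U$.

Now let $U$ be one of the remaining components, and fix a vertex $x_0\in U$. Distances are measured in $U$. For $n\ge1$, a \emph{piece of level $n$} is a component of the full subcomplex of $U$ spanned by the vertices at distance at least $n$ from $x_0$. There are finitely many pieces of each level. For a vertex $x\ne x_0$, let $P(x)$ be the piece of level $d(x_0,x)$ that contains $x$. Call $x$ \emph{good} if $P(x)$ is pure. All other vertices, including $x_0$, are \emph{bad}. Let $A_U$ be the union of the simplices of $U$ with a bad vertex, and let $B_U$ be the full subcomplex spanned by the good vertices. Then $U=A_U\cup B_U$.

Every vertex on a geodesic from $x_0$ to a bad vertex is bad, so $A_U$ is connected. A component of $B_U$ lies in $P(x)$, where $x$ is one of its vertices nearest to $x_0$, so it is pure. Put
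\[
A=\bigcup_U A_U,\qquad B=Z_1\cup\bigcup_U B_U .
\]
The section $z$ extends over $B$, so $B$ is $C$-null. Also $A\subseteq W$ is $C$-null, and $A\cup B=Z_1\cup W$ is cofinite. It remains to verify (T3) for each of the finitely many nonempty $A_U$.

Call a piece \emph{persistent} if it contains infinitely many bad vertices. A persistent piece is not pure, and it contains a persistent piece of the next level. So it begins a descending sequence of pieces that are not pure, and this sequence defines an end $\varepsilon$ of $U$.

The complex $\Sigma_U\cap Z_1$ has finitely many components. So $\tau$ takes finitely many values on it, and defines a locally constant function on $\E(\Sigma_U)=\E(J_U)$. Pieces of high level meet $Z$ only in $Z_1$. Hence there are two distinct values that $\tau$ takes on every piece in the sequence. By compactness, $\tau$ is nonconstant on the fiber of $\E(\Sigma_U)\to\E(U)$ over $\varepsilon$. Lemma \ref{fibers} shows that there are only finitely many such $\varepsilon$, say $m$. Therefore each level has at most $m$ persistent pieces.

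Given $E$, choose a level whose pieces miss $E$. Outside a compact set, $A_U$ lies in the persistent pieces of that level. Two points of $A_U$ in the same piece are joined both by a path in $A_U$ and by a path in the piece. These paths are homotopic in $Y-C$, because $U$ is $C$-null. This proves (T3).
\end{proof}

\section{Pro-monomorphic spaces}\label{promono}

\subsection{Locally finite groups}
An action of a locally finite group places no restriction on the pro-group.

\begin{proposition}\label{locfin}
Let $J$ be a countable locally finite group, and let $P_1\leftarrow P_2\leftarrow\cdots$ be any inverse sequence of finitely presented groups. Then $J$ acts as covering transformations on a one-ended, simply connected, locally compact ANR whose fundamental pro-group is $\{P_n\}$.
\end{proposition}

\begin{proof}
Realize the sequence by pointed maps $\lambda_n:K_{n+1}\to K_n$ of finite connected 2-complexes, and let $K_0$ be a point. Write $J$ as the union of finite subgroups $1=J_0\le J_1\le\cdots$. The join $E_n=J_n*J_n*J_n$ is a finite simply connected complex on which $J_n$ acts freely, and $E_n\subseteq E_{n+1}$. For $n\ge1$ put
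\[
V_n=(K_{n-1})^{J_n/J_{n-1}}\times E_n,\qquad R_n=K_n\times E_n .
\]
The group $J_n$ acts on $E_n$, permutes the factors $K_{n-1}$, and acts trivially on $K_n$. There are $J_n$-equivariant maps
\[
V_n\longleftarrow R_n\longrightarrow V_{n+1}.
\]
The first applies $\lambda_{n-1}$ in every coordinate. The second includes $K_n$ as the factor indexed by the coset $J_n$, with the base point in the other coordinates, and includes $E_n$ in $E_{n+1}$.

Let $Y$ be the union of the spaces $J\times_{J_n}V_n$ and the cylinders $(J\times_{J_n}R_n)\times[0,1]$, attached by the induced maps. This is a tree of compact spaces over the locally finite tree whose vertices are the cosets $gJ_n$, $n\ge1$, with $gJ_n$ joined to $gJ_{n+1}$. It is a locally compact ANR on which $J$ acts freely and properly.

Let $Y_n$ be the part of $Y$ over the finite subtree of cosets contained in $J_n$. These compact sets exhaust $Y$. The space $Y_{n+1}$ is obtained from $V_{n+1}$ by attaching one copy of $Y_n$ for each factor $K_n$, along a cylinder on $R_n$. Since $Y_1=E_1$, induction and van Kampen's theorem show that each attachment kills the corresponding factor $P_n$. So every $Y_n$ is simply connected, and so is $Y$.

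In $Y_{n+1}-Y_n$ all factors but one are killed, so its fundamental group is $P_n$. The map from $R_n$ induces the identity of $P_n$, and the map from $R_{n+1}$ induces the given bond $P_{n+1}\to P_n$. The space $Y-Y_n$ is a chain of such blocks. It is therefore connected, with fundamental group $P_n$, and the inclusions induce the given bonds.
\end{proof}

\subsection{Double covers near infinity}
For a locally finite CW complex $X$, put
\[
\D(X)=\varinjlim_K H^1(X-K;\F),
\]
where $K$ ranges over the compact sets and $\F$ is the field with two elements. An element of $\D(X)$ is represented by a double cover of a neighborhood of infinity. It is zero exactly when that cover has a section near infinity. A \emph{germ} is such a section, two being identified if they agree near infinity.

Let $H$ be finitely generated and act on $Y$, and let $Z\subseteq Z'$ be cores. There is an equivariant map from the 1-skeleton of $Z'$ to $Z$ that is equivariantly, hence properly, homotopic in $Y$ to the inclusion, rel the 1-skeleton of $Z$. Also $Z$ and $Z'$ have the same ends. So, for a double cover representing $v\in\D(Y)$, a germ over $Z$ extends uniquely to a germ over $Z'$. In particular, if $v$ vanishes on one core, then it vanishes on all of them.

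\begin{lemma}\label{key}
Let a finitely generated group $H$ act on a pro-mono $Y$ and fix a nonzero $v\in\D(Y)$. If $v$ vanishes on a core for $H$, then $H$ is virtually free.
\end{lemma}

\begin{proof}
We may assume $H$ is infinite. Represent $v$ by a double cover of some $Y-C$. Each $h\in H$ lifts, near infinity, to an automorphism $\hat h$ of this cover. Since $Y$ is one-ended, $\hat h$ is unique up to the deck involution, which we denote by a minus sign. Fix a germ $z$ over a core, and extend it to all cores. Any other germ differs from $z$ by a locally constant function $\E(H)\to\F$. So we can write $\hat hz=z+\phi_h$. Modulo constants, $\phi_h$ is well defined and
\begin{equation}\label{cocycle}
\phi_{hk}=\phi_h+h\phi_k .
\end{equation}

\medskip\noindent\textbf{Claim.} \emph{If every $\phi_h$ is constant, then $H$ is two-ended.}

By Lemma \ref{wright}, $H$ is coaxial. Choose a core $Z$ so large that $W$ is $C$-null, and that the lifts of the generators of $H$ and their inverses are defined over all of $W$. Since $W$ is invariant, composing these lifts defines each $\hat h$ over all of $W$.

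Over each component $U$ of $W$ there are exactly two sections, $\pm u$. The difference between $z$ and $u$ is a locally constant function $\tau_U:\E(\Sigma_U)\to\F$, defined up to a constant. For all but finitely many $U$, the connected set $\Sigma_U$ lies in the domain of a fixed representative of $z$, and then one of $\pm u$ agrees with $z$ on all of $\Sigma_U$. If all the remaining $\tau_U$ were constant, the sections would fit together near infinity, and $v$ would be zero. So the set of components $U$ with $\tau_U$ nonconstant is finite and nonempty.

Now $\hat h$ takes $z$ to $\pm z$, and takes $u$ to a section over $hU$. Thus $\tau_{hU}=h\tau_U$ modulo constants, and this finite set is $H$-invariant. For $U$ in it, the stabilizer $H_U$ has finite index, so $\E(\Sigma_U)=\E(H)$. A subgroup of index at most two in $H_U$ preserves the nonconstant function $\tau_U$. A group with infinitely many ends has dense orbits in its space of ends, so $H$ must be two-ended. This proves the claim.

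\medskip
In general, apply Theorem \ref{DD} to a Cayley graph of $H$. Choose finitely many orbits of nested cuts such that the Boolean algebra they generate represents $\phi_s$ for each generator $s$. By \eqref{cocycle}, it represents every $\phi_h$. Let $\mathcal T$ be the resulting tree. Its vertex groups are finitely generated, because $H$ is finitely generated and the edge groups are finite.

Let $K$ be an infinite vertex group. By \eqref{almost}, every $\phi_h$ is constant on the image of $\E(K)$. Every core for $K$ lies in a core for $H$, so the claim applies to $K$ and the restriction of $z$. Hence $K$ is two-ended.

Thus $H$ is the fundamental group of a finite graph of groups with finite edge groups and finite or two-ended vertex groups. Splitting the two-ended groups gives a finite graph of finite groups. The fundamental group of such a graph is virtually free \cite{KPS}.
\end{proof}

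We also need three results from the literature.
\begin{enumerate}
\item[(i)] A group acting cocompactly on a simply connected CW complex, with finitely presented vertex stabilizers and finitely generated edge stabilizers, is finitely presented \cite{Br}.
\item[(ii)] If $J$ acts freely and cocompactly on a simply connected CW complex $X$, then $\D(X)\cong H^2(J;\F J)$ as $J$-modules \cite{GM}, \cite[Chapter 13]{Ge}.
\item[(iii)] If $J$ is finitely presented and $H^2(J;\F J)$ has a one-dimensional invariant subspace, then $J$ is virtually the fundamental group of a closed aspherical surface \cite{Bo}.
\end{enumerate}

\begin{proposition}\label{surface}
Let $Y$ be pro-mono, with $\D(Y)$ finite and nonzero. Let $J$ be a finitely generated group acting on $Y$. If $J$ is not virtually free, then it is virtually a closed surface group and acts cocompactly.
\end{proposition}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $J$ acts trivially on $\D(Y)$. By Lemma \ref{key},
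\begin{equation}\label{inject}
\text{no nonzero element of $\D(Y)$ vanishes on a core for $J$.}
\end{equation}
Fix $v\ne0$, represented by a double cover of $Y-C$. By Lemmas \ref{wright} and \ref{cores}, there is a core $Z$ with $W$ $C$-null. Then $v$ vanishes on each $\Sigma_U$. By Lemma \ref{key}, each $J_U$ is virtually free.

\medskip\noindent\textbf{Step 1.} \emph{$J$ is virtually a closed surface group.}

Form a CW complex $\widehat Y$ by attaching to $Z$ a cone on each $\Sigma_U$. The map $\pi_1(Z)\to\pi_1(\widehat Y)$ is onto, because each $\Sigma_U$ is connected. It is also trivial, because the inclusion of $Z$ in $\widehat Y$ extends over $Y$. So $\widehat Y$ is simply connected. The group $J$ acts cocompactly on it, with trivial edge stabilizers, and with vertex stabilizers that are trivial or equal to some $J_U$. By (i), $J$ is finitely presented.

Let $X\to Y$ be as in Lemma \ref{cores}(3). The pullback of $v$ to $\D(X)$ is invariant, and it is nonzero by \eqref{inject}. Now apply (ii) and (iii).

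\medskip\noindent\textbf{Step 2.} \emph{The action is cocompact.}

Passing again to finite index, assume that $J$ is a closed surface group. Then $Z$ is one-ended. Suppose the action is not cocompact. Then there is a component $U$ of $W$ on which $H=J_U$ does not act cocompactly. This $H$ is a virtually free subgroup of a surface group, so it is free.

We first show that every locally constant function $\tau:\E(\Sigma_U)\to\F$ extends to a locally constant function near infinity in $U$. Let $Y_1$ be the union of $Z$ and the other components of $W$. Near infinity, glue the trivial double covers of $U$ and $Y_1$ along $\Sigma_U$ by means of $\tau$. The resulting class vanishes on $Z$, so it is zero by \eqref{inject}. Hence $\tau=\tau_1+\tau_2$, where $\tau_1$ and $\tau_2$ are locally constant near infinity in $U$ and $Y_1$ respectively. Since $Z$ is one-ended, $\tau_2$ is constant near infinity in $\Sigma_U$. So $\tau$ extends.

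Each edge of a Cayley tree of $H$ splits $\E(H)=\E(\Sigma_U)$ in two, and so defines such a function. There are finitely many orbits of edges. Hence there is a compact $K\subseteq U$ such that the function of any edge extends over $U-gK$, for some $g\in H$.

Choose a core $Z'\supseteq Z$ containing a neighborhood of $K$, with complement $W'$. The set $U\cap Z'$ is $H$-cocompact, and the components of $W'$ in $U$ fall into finitely many $H$-orbits. So one of these components, $U'$, is noncompact. It misses $H\cdot K$, so each extended edge function is constant on it.

Suppose $h\ne1$ stabilizes $U'$. Then $h\in H$. Considering the points $h^nx$ with $x\in U'$, we see that every edge function takes the same value at the two ends of the axis of $h$. This is false for an edge of that axis. So $U'$ has trivial stabilizer, and $U'\cap Z'$ is compact by Lemma \ref{cores}. This compact set separates the unbounded set $U'$ from the unbounded set $Z'$, contradicting the one-endedness of $Y$.
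\end{proof}

\section{General Conclusions}\label{conclusions}

It remains to combine the preceding results. In the last three proofs, \S\ref{spaces} and Lemma \ref{transfer} allow us to replace an action on an ANR by a simplicial action on a complex. This changes neither the pro-group nor the compactness of the quotient.

\begin{proof}[Proof of Theorem \ref{main}]
A tube for a compact set is a tube for every smaller one. So Lemma \ref{progroup} and Propositions \ref{sufficient} and \ref{necessary} show that (1) and (2) are equivalent. Proposition \ref{realize} shows that (2) implies (3). Finally, $\T\times\R$ satisfies (2) for every infinite locally finite tree \cite{GGM}, and (2) is preserved by proper 2-equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{actions}]
In the three cases, tubes are provided by Propositions \ref{ray}, \ref{oneended} and \ref{manyended} respectively. Apply Theorem \ref{main}.
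\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
If $J$ is not locally finite, it has an infinite finitely generated subgroup. By Lemma \ref{wright}, that subgroup contains a coaxial geodesic ray. Proposition \ref{ray}, Theorem \ref{main} and Proposition \ref{realize} then give (2). Clearly (2) implies (3).

If $J$ is locally finite, apply Proposition \ref{locfin} to the sequence
\[
\Z\xleftarrow{\ \times2\ }\Z\xleftarrow{\ \times2\ }\Z\xleftarrow{\ \times2\ }\cdots .
\]
The resulting space is pro-mono and not semistable, so (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
We may assume $J$ is infinite. By Theorem \ref{mono}, the pro-group of $Y$ is pro-isomorphic to a constant sequence, whose term is a free group of finite rank $n$. By hypothesis $n\ge1$. So $\D(Y)\cong\F^{\,n}$ is finite and nonzero, and Proposition \ref{surface} applies.
\end{proof}

\begin{corollary}
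If an infinite finitely generated periodic group acts as covering transformations on a one-ended, simply connected, pro-mono, locally compact ANR, then that ANR is simply connected at infinity.
\end{corollary}

\begin{remark}
We have treated only one-ended spaces, and our proper 2-equivalences need not be equivariant. For $J=\Z$, the paper \cite{GGM} contains further information on both points. We do not know whether virtual torsion-freeness can be dropped from Theorem \ref{actions}(3); it is needed only for Lemma \ref{fibers}. Nothing here decides whether every one-ended finitely presented group is semistable.
\end{remark}

\begin{thebibliography}{CLMQ05}

\bibitem[Bo04]{Bo} B.~H. Bowditch, \emph{Planar groups and the Seifert conjecture}, J. Reine Angew. Math. \textbf{576} (2004), 11--62.

\bibitem[Br84]{Br} K.~S. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra \textbf{32} (1984), 1--10.

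\bibitem[CLMQ05]{CLMQ} M.~C\'ardenas, F.~F. Lasheras, F.~Muro and A.~Quintero, \emph{Proper L--S category, fundamental pro-groups and 2-dimensional proper co-H-spaces}, Topology Appl. \textbf{153} (2005).

\bibitem[CLQR20]{CLQR} M.~C\'ardenas, F.~F. Lasheras, A.~Quintero and R.~Roy, \emph{A topological equivalence relation for finitely presented groups}, J. Pure Appl. Algebra \textbf{224} (2020); arXiv:2002.01209.

\bibitem[DD89]{DD} W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem[Fa74]{Fa} F.~T. Farrell, \emph{The second cohomology group of $G$ with $\Z_2G$ coefficients}, Topology \textbf{13} (1974), 313--326.

\bibitem[Fo41]{Fox} R.~H. Fox, \emph{On the Lusternik--Schnirelmann category}, Ann. of Math. \textbf{42} (1941), 333--370.

\bibitem[Ge08]{Ge} R.~Geoghegan, \emph{Topological methods in group theory}, Graduate Texts in Mathematics 243, Springer, 2008.

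\bibitem[GG12]{GG} R.~Geoghegan and C.~R. Guilbault, \emph{Topological properties of spaces admitting free group actions}, J. Topol. \textbf{5} (2012), 249--275; arXiv:1005.2766.

\bibitem[GGM19]{GGM2} R.~Geoghegan, C.~Guilbault and M.~Mihalik, \emph{Non-cocompact group actions and $\pi_1$-semistability at infinity}, Pacific J. Math. \textbf{303} (2019); arXiv:1709.09129.

\bibitem[GGM20]{GGM} R.~Geoghegan, C.~Guilbault and M.~Mihalik, \emph{Topological properties of spaces admitting a coaxial homeomorphism}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1611.01807.

\bibitem[GM85]{GM} R.~Geoghegan and M.~Mihalik, \emph{Free abelian cohomology of groups and ends of universal covers}, J. Pure Appl. Algebra \textbf{36} (1985), 123--137.

\bibitem[KPS73]{KPS} A.~Karrass, A.~Pietrowski and D.~Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

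\bibitem[LS77]{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Op26]{OA} OpenAI, \emph{An infinite finitely presented periodic group}, preprint, September 2026, github.com/openai/math.

\bibitem[Re06]{RG} A.~Regidor-Garc\'ia, \emph{Proper Lusternik--Schnirelmann $\pi_1$-categories}, Hiroshima Math. J. \textbf{36} (2006), 175--202.

\bibitem[We77]{We} J.~E. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. \textbf{106} (1977), 1--18.

\bibitem[Wr92]{Wr} D.~G. Wright, \emph{Contractible open manifolds which are not covering spaces}, Topology \textbf{31} (1992), 281--291.

\end{thebibliography}
\end{document}
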